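\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\per}{perim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Perfectly packing a cube by convex bodies]{Perfectly packing a cube by convex bodies of prescribed size: the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao showed that for $1/2<t<1$, all but finitely many of the squares of sidelength $n^{-t}$ perfectly pack a square. We find the corresponding threshold for an arbitrary convex body $K\subset\R^d$. Let $D$ be the infimum of the Hausdorff dimensions of the residual sets of packings by copies of $K$ of bounded size. In the range $1/d<t<1/(d-1)$, all but finitely many of the bodies $n^{-t}K$ perfectly pack a cube if $t<1/D$, and this is impossible if $t>1/D$. In particular one can use discs for all $1/2<t\le 0.7658$, the threshold for homothetic triangles is $\log_3 2$, and every body that tiles space attains the full range. Homothets of a planar body attain the full range only if the body is a parallelogram or a centrally symmetric hexagon.
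\end{abstract}

\maketitle

\section{Introduction}

By a \emph{packing} of a set $\Omega\subset\R^d$ we mean a countable family of convex bodies\footnote{Throughout, $d\geq 2$, and convex bodies are compact with non-empty interior. We write $U^\circ$ for the interior of $U$ and $|U|$ for its Lebesgue measure.} in $\Omega$ whose interiors are pairwise disjoint. Its \emph{residual set} is what remains of $\Omega$ when these interiors are removed, and the packing is \emph{perfect} if the residual set has measure zero.

Meir and Moser \cite{meir} asked whether the squares of sidelength $1/n$, $n\geq 2$, can perfectly pack a rectangle, and whether the rectangles $\frac1n\times\frac1{n+1}$, $n \geq 1$, can perfectly pack the unit square. Both questions are open. They led to the study of the exponents $t$ for which bodies of size $n^{-t}$ admit a perfect packing. After earlier results \cite{chalcraft}, \cite{wastlund}, \cite{jz} for smaller $t$, Tao \cite{tao} proved that for each $1/2<t<1$ the squares of sidelength $n^{-t}$, $n\geq n_0$, perfectly pack a square once $n_0$ is large. McClenagan \cite{mcc} extended this to cubes in $\R^d$ with $1/d<t<1/(d-1)$, and Sono \cite{sono} to some other sequences of sidelengths. Jiang \cite{jiang} recently reached the endpoint $t=1$ for late tails of the sequence of rectangles; see also \cite{kls}. Equilateral triangles were treated in \cite{jz2} for $t$ slightly above $1/2$.

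All these constructions use shapes that fit together along flat faces. For other shapes there is a classical obstruction: the residual set cannot be too small. Eggleston \cite{eggleston} showed that every packing of a triangle by oppositely oriented homothetic triangles has a residual set of Hausdorff dimension at least $\log_2 3$. Larman \cite{larman2} obtained the lower bound $1.03$ for packings of a square by discs. These theorems allow the sizes to be chosen freely, and one might expect prescribed sizes to create further obstructions. We show that they do not change the critical exponent.

Fix a subgroup $G$ of the orthogonal group $O(d)$. A \emph{copy of $K$ of size $r$} is a set $x+r\,gK$ with $x\in\R^d$ and $g\in G$. Copies of size $1$ are called \emph{congruent}, and we say that $K$ \emph{tiles} if congruent copies of it perfectly pack $\R^d$. When $G$ is trivial, the copies are the homothets of $K$. Let $D(K)$ be the infimum of the Hausdorff dimensions of the residual sets of all packings of $\R^d$ by copies of $K$ of size at most $1$. One always has $d-1\leq D(K)<d$ (Remark \ref{lessd}).

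\begin{theorem}\label{main}
Let $K,\Omega\subset\R^d$ be convex bodies, and let $t>1/d$.
\begin{enumerate}[(i)]
\item If $t<1/D(K)$, then there is a set $\mathcal A\subset\N$ with finite complement such that copies of $K$ of size $n^{-t}$, $n\in\mathcal A$, perfectly pack the dilate of $\Omega$ of volume $|K|\sum_{n\in\mathcal A}n^{-dt}$.
\item If $D(K)>d-1$ and $t>1/D(K)$, then there is no set $\mathcal A\subset \N$ for which copies of $K$ of size $n^{-t}$, $n\in\mathcal A$, perfectly pack a cube.
\end{enumerate}
\end{theorem}

The substance of the theorem is (i). A single packing with a small residual set, about whose sizes nothing is assumed, yields perfect packings in which every size is prescribed. The closest earlier results that we know of are those of Boyd \cite{boyd} and Wilker \cite{wilker}, who constructed packings by discs and triangles with a given exponent of convergence, but not with given sizes.

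If we fill each gap of the hexagonal disc packing by an Apollonian packing, the residual set has the dimension $\delta=1.3056867\ldots$ of the Apollonian gasket \cite{vw}. This gives the following.

\begin{corollary}\label{discs}
If $1/2<t<1/\delta=0.76588\ldots$, then all but finitely many of the discs of radius $n^{-t}$ perfectly pack a square.
\end{corollary}

Melzak \cite{melzak} conjectured that Apollonian packings have the least exponent of convergence among perfect disc packings (see also \cite{glmwy}). Theorem \ref{main} and Lemma \ref{dim} below show that, for packings of a square, the infimum of these exponents is $D(K)$. So in that setting the conjecture is equivalent to the optimality of Corollary \ref{discs}.

For bodies that tile we can take $\mathcal A$ to be a tail. The bodies need not be similar to one another, and their sizes need not be monotone.

\begin{theorem}\label{tiles}
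Let $1/d<t<1/(d-1)$ and $A\geq1$, and let $\Omega$ be a convex body. For each $n$, let $T_n$ be a convex body that tiles, contains a ball of radius $n^{-t}/A$, and has diameter at most $An^{-t}$. Then for all sufficiently large $n_0$, congruent copies of the $T_n$, $n\geq n_0$, perfectly pack a dilate of $\Omega$.
\end{theorem}

This contains the theorems of Tao and McClenagan. It also applies to arbitrary boxes of bounded eccentricity and, if half-turns are allowed, to arbitrary triangles and convex quadrilaterals of bounded eccentricity. For homothets in the plane there is a converse.

\begin{theorem}\label{plane}
Let $d=2$ and let $G$ be trivial. For a convex body $K$, the following are equivalent.
\begin{enumerate}[(a)]
\item $D(K)=1$.
\item For every $1/2<t<1$ and all $n_0$ sufficiently large depending on $t$, translates of the bodies $n^{-t}K$, $n\geq n_0$, perfectly pack a square.
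\item $K$ is a parallelogram or a centrally symmetric hexagon.
\end{enumerate}
\end{theorem}

In three dimensions a body can attain the full range without tiling. Start from the tiling of $\R^3$ by regular octahedra and tetrahedra, and repeatedly split each tetrahedron into an octahedron and four tetrahedra of half its size. All the octahedra are homothetic, and the residual set has dimension $\log 4/\log 2=2$. Hence Theorem \ref{main}(i) applies to homothetic octahedra for all $1/3<t<1/2$.

For triangles we obtain the exact threshold, again with tails.

\begin{theorem}\label{tri}
Let $K\subset\R^2$ be a triangle. If $1/2<t<\log_3 2$, then translates of the triangles $n^{-t}K$, $n\geq n_0$, perfectly pack a square for all sufficiently large $n_0$. If $t>\log_32$, they do not do so for any $n_0$.
\end{theorem}

Our proofs use two ideas from previous work. One, from \cite{chalcraft} and \cite{wastlund}, is to pack greedily, using a bound on a weighted perimeter of the unused region to guarantee room for the next piece. The other, from \cite{tao}, is to insert the pieces in large, nearly regular blocks. The lattice of touching squares in \cite{tao} has no analogue for general shapes, and we do without it by making every block a dyadic cube. Dyadic cubes fit together exactly, so we pay only for the holes inside the blocks. A Hausdorff cover of the residual set of any one packing produces a finite pattern whose holes are cheap, and they stay cheap when the bodies shrink slightly. Finally, the proportions in which this pattern uses different sizes do not matter, because a power law is asymptotically a superposition of dilates of any finite pattern.

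We have not settled the questions of Meir and Moser. Our arguments say nothing at the endpoint $t=1/D(K)$, nor beyond it when $D(K)=d-1$. We also do not know whether $\mathcal A$ can be taken to be a tail for every $K$.

\section{Initial reductions}

Fix an exponent $d-1<s<d$. We write $X\ll Y$ or $X=O(Y)$ if $|X|\leq CY$, where $C$ depends only on $d,s,K$, and on $\alpha$ and $A$ when these are present. Further dependence is shown by subscripts, and $X\asymp Y$ means $X\ll Y\ll X$.

We will work with more general sequences than $n^{-t}$. A non-increasing sequence $r_n\to0$ of positive numbers is \emph{$\alpha$-regular} if its counting function $N(x)\coloneqq\#\{n:r_n>x\}$ satisfies
\begin{equation}\label{regular}
\lim_{x\to0}N(x/u)/N(x)=u^\alpha\qquad\text{for every }u>0.
\end{equation}
For instance $n^{-t}$ and $p_n^{-t}$, where $p_n$ is the $n$th prime, are $1/t$-regular. Our proofs of Theorems \ref{main}(i) and \ref{tiles} work for every $1/t$-regular sequence.

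Define the \emph{weighted perimeter} of a bounded open set $U$ by
$$\per_s(U)\coloneqq\int_U\dist(x,U^c)^{s-d}\,dx.$$
It is invariant under isometries and homogeneous of degree $s$ under dilations. To estimate it we use the identity
\begin{equation}\label{cake}
\int_E\dist(x,U^c)^{s-d}dx=(d-s)\int_0^\infty\big|\{x\in E:\dist(x,U^c)\leq\rho\}\big|\,\rho^{s-d-1}d\rho
\end{equation}
for measurable $E\subset U$. We also use the standard fact that if $C$ is a convex set with $\diam C\leq\sigma$, then
\begin{equation}\label{collar}
\big|\{x:\dist(x,\partial C)\leq\rho\}\big|\ll\rho\,\sigma^{d-1}\qquad(0<\rho\leq\sigma).
\end{equation}

\begin{lemma}\label{basic}
Let $U$ be a bounded open set.
\begin{enumerate}[(i)]
\item We have $|U|\leq(\diam U)^{d-s}\per_s(U)$.
\item If $U_i$ are disjoint open subsets of $U$ that cover almost all of it, then $\per_s(U)\leq\sum_i\per_s(U_i)$.
\item The maximal closed dyadic cubes contained in $U$ cover $U$, and their sidelengths $\ell$ satisfy $\sum\ell^s\ll\per_s(U)$.
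\item If $C$ is a convex body with $\diam C\leq\sigma$, then $\per_s(C^\circ)\ll\sigma^s$. If moreover $C'\subset C$ is a convex body, and $C$ lies within distance $\eps\sigma$ of $C'$ for some $0<\eps\leq1$, then
$$\per_s(C^\circ\setminus C')\ll\eps^{s-d+1}\sigma^s.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate, and (ii) holds because $\dist(x,U^c)\geq\dist(x,U_i^c)$. In (iii), the parent of a maximal cube $Q$ meets $U^c$. Thus $\dist(x,U^c)\leq2\sqrt d\,\ell$ on $Q$, and $\ell^s\ll\int_Q\dist(x,U^c)^{s-d}dx$. For (iv), the bound \eqref{collar} shows that the measure appearing in \eqref{cake} is $O(\min(\rho,\sigma)\sigma^{d-1})$ for the set $C^\circ$, and $O(\min(\rho,\eps\sigma)\sigma^{d-1})$ for the set $C^\circ\setminus C'$. Now integrate, using $d-1<s<d$.
\end{proof}

All the positive results come from the next two propositions. The first says that tiles can be packed perfectly even if they have small holes, with the holes being filled by later pieces.

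\begin{proposition}[Perfectly packing by tiles with small holes]\label{holes}
Let $s<\alpha<d$ and $A\geq1$. There is $\theta>0$, depending only on $d,s,\alpha,A$, with the following property. Let $(r_n)$ be $\alpha$-regular, let $\Omega$ be a convex body, and let $n_0$ be sufficiently large depending on the preceding data. For each $n\geq n_0$, let $T_n$ be a convex body that tiles, contains a ball of radius $r_n/A$, and has diameter at most $Ar_n$. Let $F_n\subset T_n$ be a finite union of convex bodies with disjoint interiors such that
\begin{equation}\label{small}
\per_s(T_n^\circ\setminus F_n)\leq\theta r_n^s.
\end{equation}
Then congruent copies of the $F_n$, $n\geq n_0$, perfectly pack the dilate of $\Omega$ of volume $\sum_{n\geq n_0}|F_n|$.
\end{proposition}

The second supplies such tiles for a general body.

\begin{proposition}[Efficiently packing a single cube]\label{pattern}
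Let $s>D(K)$ and $\theta>0$. Then there are $\eps \in (0,1)$ and a finite packing of $[0,1]^d$ by copies $K_1,\dots,K_J$ of $K$ such that
$$\per_s\Big((0,1)^d\setminus\bigcup_{j=1}^JK_j'\Big)\leq\theta$$
whenever each $K_j'\subset K_j$ is a homothet of $K_j$ with ratio at least $1-\eps$.
\end{proposition}

We prove these in Sections \ref{sec-holes} and \ref{sec-pattern} respectively. Theorem \ref{tiles} is the case $F_n=T_n$, $r_n=n^{-t}$ of Proposition \ref{holes}, with any $s\in(d-1,1/t)$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Put $\alpha\coloneqq1/t$ and $r_n\coloneqq n^{-t}$, and choose $s$ with $D(K)<s<\alpha$. Let $\theta$ be given by Proposition \ref{holes} with $A=2\sqrt d$. We may assume that $\theta<\per_s((0,1)^d)$. Let $\eps$ and $K_1,\dots,K_J$ be given by Proposition \ref{pattern}, so that $J\geq1$, and let $\rho_j$ be the size of $K_j$. Define $c>0$ by
$$c^\alpha\sum_{j=1}^J\rho_j^\alpha=(1-\eps/2)^{-\alpha}.$$

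Let $T_m$ be the cube $[0,cr_m]^d$. It contains the $J$ bodies $cr_mK_j$, which we call \emph{slots}. List the sizes $cr_m\rho_j$ of all the slots as $v_1\geq v_2\geq\cdots$. By \eqref{regular}, their counting function satisfies
$$N_v(x)=\sum_{j=1}^JN\Big(\frac x{c\rho_j}\Big)=\big((1-\eps/2)^{-\alpha}+o(1)\big)N(x)$$
as $x\to0$. Hence $N(x)\leq N_v(x)\leq N((1-\eps)x)$ for all small $x$. This implies that
$$(1-\eps)v_n\leq r_n\leq v_n$$
for all large $n$. For each such $n$, place a homothet of the $n$th slot inside that slot, choosing the ratio so that it is a copy of $K$ of size $r_n$.

For all large $m$, every slot of $T_m$ is now occupied. The union $F_m$ of the occupants obeys $\per_s(T_m^\circ\setminus F_m)\leq\theta(cr_m)^s$. We may therefore apply Proposition \ref{holes} to the $\alpha$-regular sequence $(cr_m)$. It shows that, for $m_0$ large, congruent copies of the $F_m$ with $m\geq m_0$ perfectly pack a dilate of $\Omega$. The only indices $n$ that go unused are the $J(m_0-1)$ that correspond to slots of the cubes $T_m$ with $m<m_0$.
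\end{proof}

For the converse we need the following inequality, which for balls is due to Larman \cite{larman1}.

\begin{lemma}\label{dim}
Suppose that a convex body $\Omega$ is perfectly packed by copies of $K$ whose sizes satisfy $\sum_i r_i^s<\infty$. Then the residual set $\Lambda$ has Hausdorff dimension at most $s$.
\end{lemma}

\begin{proof}
A point of one of the bodies that lies within $\rho$ of $\Lambda$ also lies within $\rho$ of the boundary of that body. The bodies cover almost all of $\Omega$. So by \eqref{collar}, for $\rho\leq1$ the $\rho$-neighbourhood of $\Lambda$ has volume
$$\ll_\Omega\rho+\sum_i\min(\rho,r_i)r_i^{d-1}\leq\rho^{d-s}\Big(1+\sum_ir_i^s\Big).$$
Hence $\Lambda$ can be covered by at most a constant times $\rho^{-s}$ balls of radius $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Choose $s$ with $\max(1/t,d-1)<s<D(K)$. Suppose that a cube were perfectly packed as stated. Repeating the packing periodically and using Lemma \ref{dim}, we would get $D(K)\leq s$, a contradiction.
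\end{proof}

\begin{remark}\label{lessd}
Residual sets contain the boundaries of the bodies, so $D(K)\geq d-1$. To see that $D(K)<d$, place one copy of $K$ in the unit cube, and divide the rest of the open cube into maximal dyadic cubes. By Lemma \ref{basic}, their sidelengths satisfy $\sum\ell^s<\infty$ for every $s>d-1$. Since $\sum\ell^d<1$, dominated convergence gives $\sum\ell^s<1$ for some $s<d$. Repeating the construction inside each cube produces a perfect packing with $\sum r_i^s<\infty$, and Lemma \ref{dim} applies.
\end{remark}

\begin{remark}\label{lower}
By Theorem \ref{main}(i) and Lemma \ref{dim}, for each $\eta>0$ every convex body has a packing by copies of $K$ whose residual set has dimension at most $D(K)+\eta$. The theorems of Eggleston and Larman quoted in the introduction therefore give $D(K)\geq\log_23$ for homothetic triangles, and $D(K)\geq1.03$ for discs.
\end{remark}

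\section{Efficiently packing a single cube}\label{sec-pattern}

We now prove Proposition \ref{pattern}. Since $s>D(K)$, there is a packing $\mathcal P$ of $\R^d$ by copies of size at most $1$ whose residual set $\Lambda$ has zero $s$-dimensional Hausdorff measure. Let $L$ be large and put $Q\coloneqq[0,L]^d$.

Cover the compact set $\Lambda\cap Q$ by finitely many open balls, the $s$th powers of whose radii sum to at most $1$. Add $O(L^{d-1})$ open unit balls that cover all points within $\diam K$ of $\partial Q$. This gives finitely many balls $B_i$, with union $W$, whose radii satisfy
\begin{equation}\label{cover}
\sum_i\delta_i^s\ll L^{d-1}.
\end{equation}

The compact set $Q\setminus W$ is covered by the disjoint interiors of the bodies in $\mathcal P$. Hence the family $\mathcal F$ of bodies that meet $Q\setminus W$ is finite. Each of these bodies contains a point of $Q$ at distance more than $\diam K$ from $\partial Q$, so $\mathcal F$ is a packing of $Q$. Its unoccupied region
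$$V\coloneqq Q^\circ\setminus\bigcup_{C\in\mathcal F}C$$
is contained in $W$.

Let $B$ be one of the balls $B_i$, and let $\delta_i$ be its radius. We claim that
\begin{equation}\label{claim}
\big|\{x\in V\cap B:\dist(x,V^c)\leq\rho\}\big|\ll\rho\,\delta_i^{d-1}\log(2\delta_i/\rho)\qquad(0<\rho\leq\delta_i).
\end{equation}
The points of $B$ within $2\rho$ of $\partial B$, or within $\rho$ of $\partial Q$, have volume $O(\rho\delta_i^{d-1})$. Any other point counted in \eqref{claim} is within $\rho$ of a point $y\in B$ that belongs to some $C\in\mathcal F$ and has $\dist(y,\partial B)>\rho$. The body $C$ is not contained in $W$. It therefore meets $\partial B$, and $\diam C>\rho$. We sort these bodies by diameter.

\begin{itemize}
\item Suppose that $\diam C\in[\sigma,2\sigma)$ with $\rho\leq\sigma\leq\delta_i$. Then $C$ has volume $\gg\sigma^d$ and lies within $2\sigma$ of $\partial B$, so there are $O((\delta_i/\sigma)^{d-1})$ such bodies. By \eqref{collar}, each contributes $O(\rho\sigma^{d-1})$ to \eqref{claim}.
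\item Suppose that $\diam C\geq\delta_i$. Shrinking $C$ towards $y$ gives a subset of $C$ of volume $\gg\delta_i^d$ within distance $\delta_i$ of $B$, so there are $O(1)$ such bodies. By \eqref{collar} applied to $C\cap B$, each contributes $O(\rho\delta_i^{d-1})$.
\end{itemize}
Summing over $\sigma=\rho,2\rho,4\rho,\dots$ proves \eqref{claim}.

Insert \eqref{claim} into \eqref{cake}, and use the trivial bound $|B|$ when $\rho>\delta_i$. This gives
$$\int_{V\cap B}\dist(x,V^c)^{s-d}dx\ll\delta_i^{d-1}\int_0^{\delta_i}\rho^{s-d}\log\frac{2\delta_i}\rho\,d\rho+\delta_i^s\ll\delta_i^s.$$
By \eqref{cover}, it follows that $\per_s(V)\ll L^{d-1}$.

Now dilate by $1/L$. The family $\mathcal F$ becomes a packing $K_1,\dots,K_J$ of the unit cube whose unoccupied region has weighted perimeter $O(L^{d-1-s})$. Fix $L$ so large that this is at most $\theta/2$. By Lemma \ref{basic}(iv), the $J$ shells $K_j^\circ\setminus K_j'$ have total weighted perimeter $O(J\eps^{s-d+1})$, which is at most $\theta/2$ for $\eps$ small. The proposition follows from Lemma \ref{basic}(ii).

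\section{Perfectly packing by tiles with small holes}\label{sec-holes}

We now prove Proposition \ref{holes}. We use a large parameter $M$ and a small parameter $\eps$, and write
$$\kappa\coloneqq M^{-1}+\eps^{s-d+1}+\theta.$$
Since $d-s<1$, we can make $\kappa M^{d-s}$ as small as we please by choosing first $M$, and then $\eps$ and $\theta$. Implied constants do not depend on these three parameters. We write $o(1)$ for a quantity that tends to zero as $n_0\to\infty$ once the parameters, the sequence $(r_n)$ and $\Omega$ are fixed. It will be uniform in the choice of $T_n$ and $F_n$.

By \eqref{small} and Lemma \ref{basic}(i), for $\theta$ small we have
\begin{equation}\label{volume}
|F_n|\asymp r_n^d.
\end{equation}

Let $\lambda$ range over the integer powers of $2$, and put
$$\mathcal N_\lambda\coloneqq\Big\{n\geq n_0:\frac\lambda{2M}<r_n\leq\frac\lambda M\Big\},\qquad N_\lambda\coloneqq N(\lambda/M).$$
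Let $\lambda_0$ be the value for which $n_0\in\mathcal N_{\lambda_0}$. As $n_0\to\infty$ we have $N_{\lambda_0}\to\infty$, and \eqref{regular} gives
\begin{equation}\label{growth}
N_{\lambda/2}=(2^\alpha+o(1))N_\lambda\qquad(\lambda\leq\lambda_0).
\end{equation}
In particular $\#\mathcal N_{\lambda_0}\ll N_{\lambda_0}$, and $\#\mathcal N_\lambda\asymp N_\lambda$ for $\lambda<\lambda_0$.

\subsection{Forming blocks}

Translate each $T_n$, together with $F_n$, so that its ball of radius $r_n/A$ is centred at the origin. Fix $\lambda\leq\lambda_0$. The bodies $\lambda^{-1}T_n$ with $n\in\mathcal N_\lambda$ all contain the ball of radius $1/(2AM)$ about the origin, and have diameter at most $A/M$. By the Blaschke selection theorem, we can therefore divide $\mathcal N_\lambda$ into $O_{M,\eps}(1)$ classes such that
$$T_n\subset(1+\eps)T_{n'}$$
whenever $n$ and $n'$ are in the same class.

Fix a class and a member $n'$ of it, and tile $\R^d$ by congruent copies of $(1+\eps)T_{n'}$. Each tile has diameter $O(\lambda/M)$ and volume $\gg(\lambda/M)^d$. Thus $O(M^{d-1})$ tiles meet the boundary of the cube $[0,\lambda]^d$, and for $M$ large the number $k$ of tiles contained in this cube satisfies $k\asymp M^d$.

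Split the class into groups of $k$ indices, together with at most one incomplete group. For each group, take a cube of side $\lambda$ and place the corresponding bodies $T_n$, each carrying $F_n$, in distinct tiles of that cube. We call the cube together with these sets $F_n$ a \emph{block} of side $\lambda$. For a block $B$, let $U_B$ be the open cube with its sets $F_n$ removed.

If the group is complete, then up to a null set $U_B$ is the disjoint union of the following open sets:
\begin{itemize}
\item the parts inside the cube of the $O(M^{d-1})$ tiles that cross its boundary;
\item the $k$ shells between a tile and the body $T_n$ inside it, which have thickness $O(\eps\lambda/M)$ because $(1+\eps)T_{n'}\subset(1+\eps)^2T_n$;
\item the $k$ holes $T_n^\circ\setminus F_n$.
\end{itemize}
By Lemma \ref{basic}(ii), (iv) and \eqref{small}, we obtain
$$\per_s(U_B)\ll\kappa M^d(\lambda/M)^s.$$
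For an incomplete group there are also empty tiles, and the same bound holds without the factor $\kappa$. There are $O(N_\lambda/M^d)$ complete groups and $O_{M,\eps}(1)$ incomplete ones. Hence
\begin{equation}\label{level}
\sum_{B\text{ of side }\lambda}\per_s(U_B)\ll(\kappa+o(1))N_\lambda(\lambda/M)^s.
\end{equation}

Let $\Omega'$ be the dilate of $\Omega$ that we wish to pack. By \eqref{volume}, \eqref{growth} and the hypothesis $\alpha<d$, we have $|\Omega'|\ll N_{\lambda_0}(\lambda_0/M)^d$. Therefore
$$\per_s(\Omega'^\circ)\ll_\Omega|\Omega'|^{s/d}=o(1)\,N_{\lambda_0}(\lambda_0/M)^s.$$
By \eqref{growth} and the hypothesis $\alpha>s$, the quantity $N_\lambda\lambda^s$ grows geometrically as $\lambda$ is halved. Summing \eqref{level}, we conclude that for every $\lambda\leq\lambda_0$,
\begin{equation}\label{total}
\per_s(\Omega'^\circ)+\sum_{B\text{ of side }\geq\lambda}\per_s(U_B)\ll(\kappa+o(1))N_\lambda(\lambda/M)^s.
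\end{equation}

\subsection{Placing blocks}

There are finitely many blocks of each side. We place them one at a time, in non-increasing order of side. At each stage we keep a family $\mathcal Q$ of dyadic cubes with disjoint interiors whose union is, up to a null set, the part of $\Omega'$ not yet occupied by the sets $F_n$. Initially $\mathcal Q$ consists of the maximal dyadic cubes in $\Omega'^\circ$.

To place a block $B$ of side $\lambda$, choose a cube in $\mathcal Q$ of side at least $\lambda$, and replace it by its dyadic subcubes of side $\lambda$. Translate $B$ onto one of these subcubes. Then replace that subcube in $\mathcal Q$ by the maximal dyadic cubes in the translate of $U_B$.

We must check that a cube of side at least $\lambda$ is always available. Suppose not. Subdivision has so far produced only cubes of side at least $\lambda$. So every cube in $\mathcal Q$ is a maximal dyadic cube either of $\Omega'^\circ$, or of the set $U_{B'}$ for a block $B'$ already placed. By Lemma \ref{basic}(iii) and \eqref{total}, the unoccupied volume is then
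$$\sum_{Q\in\mathcal Q}\ell(Q)^d\leq\lambda^{d-s}\sum_{Q\in\mathcal Q}\ell(Q)^s\ll(\kappa M^{d-s}+o(1))\,N_\lambda(\lambda/M)^d,$$
where $\ell(Q)$ is the sidelength of $Q$.

On the other hand, the unoccupied volume equals the total volume of the sets $F_n$ that are still to be placed. These include all those with $n\in\mathcal N_{\lambda/2}$, so by \eqref{volume} this volume is $\gg N_\lambda(\lambda/M)^d$. The two estimates are incompatible once $\kappa M^{d-s}$ is small and $n_0$ is large.

Thus every block is eventually placed. The total volume of the $F_n$ is $|\Omega'|$, so the packing is perfect. This proves Proposition \ref{holes}, and with it Theorems \ref{main} and \ref{tiles}.

\section{Packing a tail of homothetic triangles}

We now prove Theorem \ref{tri}, taking $d=2$ and $G$ trivial. The negative assertion follows from Theorem \ref{main}(ii) and Remark \ref{lower}. For the positive assertion we must arrange an entire tail of the sequence into efficient patterns, with no triangle left over. Put
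$$\alpha\coloneqq1/t\in(\log_23,2),\qquad q\coloneqq2^{-\alpha}<1/3,$$
and fix $s$ with $\log_23<s<\alpha$.

Let $T$ be the parallelogram formed by $K$ and a translate of $-K$. Carry out $J$ steps of the Sierpi\'nski construction in the second triangle. Then $T$ contains $c_i$ homothets of $K$ of size $2^{-i}$ for $0\leq i\leq J$, where $c_0=1$ and $c_i=3^{i-1}$ for $i\geq1$. We again call these slots. The rest of $T$ consists of $3^J$ triangles of size $2^{-J}$. If each slot is occupied by a homothet of itself with ratio at least $1-2\eps$, then by Lemma \ref{basic} the unoccupied part of $T$ has weighted perimeter
\begin{equation}\label{sier}
O\big((3\cdot2^{-s})^J\big)+O_J(\eps^{s-1}).
\end{equation}

Define numbers $f_k$ by $f_k=0$ for $k<0$ and
\begin{equation}\label{renewal}
\sum_{i=0}^Jc_iq^if_{k-i}=1\qquad(k\geq0).
\end{equation}
Thus $f_0=1$. For $k\geq1$, subtracting $3q$ times the equation for $k-1$ from the equation for $k$ gives
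$$f_k=1-3q+2qf_{k-1}+3^Jq^{J+1}f_{k-J-1}.$$
By induction $f_k\geq1-3q>0$ for all $k\geq0$, and then \eqref{renewal} gives $f_k\leq1$.

Let $f(y)\coloneqq f_k$ for $n_0q^{-k}\leq y<n_0q^{-k-1}$. For $m\geq n_0$, define $\nu_m\geq n_0$ by $\int_{n_0}^{\nu_m}f=m-n_0$. Then
\begin{equation}\label{num}
m\leq\nu_m\leq m/(1-3q).
\end{equation}
Put $T_m\coloneqq(1+\eps)\nu_m^{-t}T$. Its slots have sizes $(1+\eps)(q^{-i}\nu_m)^{-t}$, and we call $q^{-i}\nu_m$ the \emph{index} of such a slot. By \eqref{renewal}, for $\nu\geq n_0$ the total number of slots of index at most $\nu$ is
$$\sum_{i=0}^Jc_i\Big(\int_0^{q^i\nu}f+O(1)\Big)=\int_0^\nu\sum_{i=0}^Jc_iq^if(q^iy)\,dy+O_J(1)=\nu-n_0+O_J(1).$$
Label the slots $n=n_0,n_0+1,\dots$ in non-decreasing order of index. Slot $n$ then has index $n+O_J(1)$. If $n_0$ is large depending on $J$ and $\eps$, a translate of $n^{-t}K$ fits in slot $n$ as a homothet with ratio in $[1-2\eps,1]$, for every $n\geq n_0$.

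Let $F_m$ be the union of the triangles placed in $T_m$. By \eqref{num}, the parallelograms $T_m$ satisfy the size hypotheses of Proposition \ref{holes} with $r_m=m^{-t}$ and a constant $A$ that depends only on $K$ and $t$. Let $\theta$ be the resulting constant. By \eqref{sier}, we obtain \eqref{small} on choosing $J$ large and then $\eps$ small. The lower bound on $n_0$ in Proposition \ref{holes} does not depend on the sets $T_m$ and $F_m$, so the proposition applies for all large $n_0$. The theorem follows.

\section{Planar bodies that do not tile}

It remains to prove Theorem \ref{plane}. Parallelograms and centrally symmetric hexagons tile by translation, so (c) implies (b) by Theorem \ref{tiles}. Theorem \ref{main}(ii) shows that (b) implies (a). For the last implication we compare uncovered area with perimeter at a single scale, in the spirit of \cite{eggleston} and \cite{larman2}.

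\begin{proposition}[Waste is proportional to perimeter]\label{waste}
Suppose that $K\subset\R^2$ is neither a parallelogram nor a centrally symmetric hexagon. Then there is $c>0$, depending only on $K$, such that every finite packing of a convex body $\Omega$ by homothets of $K$ of sizes $r_i\geq\rho$ leaves uncovered an area of at least
$$c\rho\sum_ir_i-\rho\diam\Omega.$$
\end{proposition}

Assume this for the moment. Suppose that all but finitely many of the bodies $n^{-t}K$ perfectly pack a square, where $1/2<t<1$. Apply the proposition to those of size at least $\rho=n^{-t}$, and let $n\to\infty$. The uncovered area is asymptotic to $|K|n^{1-2t}/(2t-1)$, while the lower bound is asymptotic to $cn^{1-2t}/(1-t)$. Hence
$$|K|(1-t)\geq c(2t-1),$$
which fails for $t$ close to $1$. By Theorem \ref{main}(i) we must then have $D(K)>1$. Thus (a) implies (c).

\begin{proof}[Proof of Proposition \ref{waste}]
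By scaling we may take $\rho=1$. Write $S\coloneqq\sum_ir_i$, so that there are at most $S$ bodies. Rotate the plane so that $K$ has no vertical edge, and write
$$K=\{(x,y):a\leq x\leq b,\ h^-(x)\leq y\leq h^+(x)\}$$
with $h^-$ convex and $h^+$ concave. Let $\mu^\pm$ be the image of Lebesgue measure on $[a,b]$ under the slope function $(h^\pm)'$. The $i$th body $K_i$ of the packing has corresponding functions $h_i^\pm$, whose slopes have distributions $r_i\mu^\pm$.

If $\mu^+=\mu^-$, then monotonicity forces $(h^-)'(x)=(h^+)'(a+b-x)$ almost everywhere, so $K$ is centrally symmetric. If in addition this measure is supported on at most three points, then $K$ is a polygon with at most six sides. Our hypothesis therefore leaves two cases:
\begin{enumerate}[(1)]
\item $\mu^+\neq\mu^-$;
\item $\mu^+=\mu^-$, and this measure has at least four points in its support.
\end{enumerate}

Let $0<\eps<1$ be small depending on $K$. We measure sets of \emph{top points} $(x,h_i^+(x))$ by the Lebesgue measure $dx$, summed over $i$, and likewise for bottom points. We discard the null set of $x$ at which some $h_i^\pm$ has an endpoint or is not differentiable.

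A top point of $K_i$ is \emph{blocked} by $K_j$ if $K_j$ is the next body above it on its vertical line, and the gap $g_{ij}(x)\coloneqq h_j^-(x)-h_i^+(x)$ is less than $\eps^2$. A top point that is not blocked is \emph{exposed}. Above each exposed point, other than the highest top point on its line, there is an uncovered segment in $\Omega$ of length $\eps^2$, and these segments are disjoint. So it suffices to show that the exposed points have measure at least $c'S$, for some $c'>0$ depending only on $K$.

Form a graph by joining $i$ to $j$ when $K_j$ blocks a set of top points of $K_i$ of positive measure. This graph is planar. To draw it, choose an interior point of each body and a different $x$ for each edge, and join the two interior points by way of the vertical gap at $x$. For every $\sigma>0$, the subgraph on the bodies of size greater than $\sigma$ thus has at most three times as many edges as vertices. Integrating over $\sigma$ gives
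\begin{equation}\label{euler}
\sum_{\text{edges }ij}\min(r_i,r_j)\leq3S.
\end{equation}
In particular there are at most $3S$ edges.

Call a blocked point \emph{matched} if $|g_{ij}'(x)|\leq\eps$. The function $g_{ij}$ is convex and non-negative, so the set on which $g_{ij}<\eps^2$ and $|g'_{ij}|>\eps$ has measure at most $2\eps$. Hence the points that are blocked but not matched have total measure at most $6\eps S$. In what follows, $I^\eps$ denotes the closed $\eps$-neighbourhood of an interval $I$.

\emph{Case (1).} The measures $\mu^\pm$ have the same total mass, so there is a compact interval $I$ with $\mu^+(I)>\mu^-(I)$. The top points with slope in $I$ have measure $\mu^+(I)S$. Those that are matched correspond injectively, with the same $x$, to bottom points with slope in $I^\eps$. The exposed points therefore have measure at least
$$\big(\mu^+(I)-\mu^-(I^\eps)-6\eps\big)S.$$
The coefficient is positive for $\eps$ small, as required.

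\emph{Case (2).} Write $\mu$ for the common measure. Choose disjoint compact intervals $I_1,\dots,I_4$ with $m_k\coloneqq\mu(I_k)>0$, and let $m\coloneqq\min_km_k$. Take $\eps$ so small that the intervals are more than $2\eps$ apart, that $\mu(I_k^\eps)\leq\frac76m_k$ for each $k$, and that $6\eps\leq m/4$. Give weight $1/m_k$ to the top points with slope in $I_k$, and weight zero to all other top points. The total weight is $4S$.

Consider an edge $ij$, with $K_j$ above $K_i$. If $x<x'$ are two of its matched points, then
$$(h_i^+)'(x')\leq(h_i^+)'(x)\leq(h_j^-)'(x)+\eps\leq(h_j^-)'(x')+\eps\leq(h_i^+)'(x')+2\eps.$$
So the matched points of positive weight on this edge all have their slopes in a single interval $I_k$. Their measure is at most $\min(r_im_k,\,r_j\mu(I_k^\eps))$, and hence their weight is at most $\frac76\min(r_i,r_j)$.

By \eqref{euler}, the matched points have total weight at most $\frac72S$. The other blocked points have weight at most $6\eps S/m\leq S/4$. The exposed points therefore have weight at least $S/4$, and so have measure at least $mS/4$. This completes the proof.
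\end{proof}

\end{document}
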